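# Constructive Discrepancy Minimization by Greedy Repair

Claude

*Autonomous unpublished manuscript*

**Abstract**

Given $m$ sets on $n$ elements, the aim in discrepancy minimization is to color the elements $-1$ and $+1$ so that every set has a small sum. Bansal (2010) proved that Spencer's bound for this problem can be attained in polynomial time. We give a short, self-contained proof of his theorem. One randomized procedure, with different parameters, finds colorings of discrepancy:

1. $O(\sqrt{n\log(2m/n)})$ for any set system with $m\ge n$, and so $O(\sqrt n)$ when $m=n$.

2. $O(\sqrt t\log n)$ when no element is in more than $t$ sets.

3. $O(\lambda\log n)$ when the hereditary discrepancy is at most $\lambda$.

The procedure adds random signs to a fractional coloring and then repairs unbalanced sets one at a time. A potential function shows that few repairs are made, and a union bound shows that so few repairs cannot cancel the random signs. No Gaussian measure, martingales, linear algebra or convex programming is needed.

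## 1 Introduction

Consider sets $S_1,\dots,S_m\subseteq[n]$, where $n\ge2$. For $x\in\mathbb R^n$ and $S\subseteq[n]$, write $x(S)=\sum_{i\in S}x_i$. A *coloring* is a vector $x\in\{-1,+1\}^n$, and its *discrepancy* is $\max_j|x(S_j)|$. Bansal [1] gave the first efficient algorithms matching several classical existence bounds for discrepancy. We reprove his main theorem by an elementary argument, and then obtain his other two theorems from the same algorithm.

### 1.1 General Set Systems

*How much does it take to beat a random coloring?*

For $m\ge n$, random signs give discrepancy $O(\sqrt{n\log m})$. Spencer [21] showed, by a pigeonhole argument, that $O(\sqrt{n\log(2m/n)})$ is always possible. The main theorem of [1, Theorem 1.1] is a randomized polynomial time algorithm that achieves $O(\sqrt n\log(2m/n))$ with probability at least $1/\log m$. It runs a random walk guided by semidefinite programs, whose feasibility comes from the entropy method.

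Several simpler proofs have since been found, each with some machinery of its own.

- Lovett and Meka [14] run a Gaussian walk on the faces of a polytope. This needs orthogonal projections, a martingale tail bound, and control of the errors made near the boundary.
- Rothvoss [19] projects a Gaussian point onto a convex body, and Eldan and Singh [7] optimize a Gaussian objective over one. These proofs need a convex or linear programming solver, Gaussian concentration, and a lower bound on the Gaussian measure of the body, such as Šidák's lemma.
- The potential-based walks of [12, 2, 17] choose each step in a subspace on which the second-order term of a potential is small.

There are also recent elementary existence proofs, by Reis and Song [18] for Spencer's theorem and by Karingula and Lovett [11] for the Komlós conjecture. Neither gives a polynomial time algorithm. The algorithms for the Komlós problem in [9, 13] are spectral.

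We prove the following.

**Theorem 1.1.** *There is a randomized algorithm that, given $m\ge n$ sets on $n$ elements, finds a coloring of discrepancy $O(\sqrt{n\log(2m/n)})$. It uses an expected $O(mn^2)$ arithmetic operations, on numbers of polynomial length.*

The output is always correct. If the algorithm is stopped after $k$ times its expected running time, it succeeds with probability at least $1-1/k$. Thus Theorem 1.1 contains the main theorem of [1], with the optimal dependence on $m/n$ first made constructive in [14]. Our contribution is the algorithm and its proof, whose only tools are a quadratic upper bound for a function of one variable, a geometric series, and Markov's inequality. We do not optimize the constants.

### 1.2 Bounded Degree Sets

Suppose each element lies in at most $t$ sets. Beck and Fiala [4] proved a bound of $2t-1$, and Srinivasan [22] a bound of $O(\sqrt t\log n)$, which [1, Theorem 1.2] made constructive. The optimal bound $O(\sqrt t)$ is now known to be achievable efficiently [9]. We include the older result because it takes only one more line of calculation.

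**Theorem 1.2.** *If each element lies in at most $t$ sets, a coloring of discrepancy $O(\sqrt t\log n)$ can be found in expected polynomial time.*

### 1.3 Hereditary Discrepancy

A set system has *hereditary discrepancy* at most $\lambda$ if every $W\subseteq[n]$ has a coloring $\chi\in\{-1,+1\}^W$ with $|\chi(S_j\cap W)|\le\lambda$ for all $j$. For such systems, [1, Theorem 1.3] finds a coloring of discrepancy $O(\lambda\log(mn))$. The dependence on $m$ was later removed using convex geometry [6]. Our algorithm also gives this sharper form.

**Theorem 1.3.** *Given $\lambda$ and a set system of hereditary discrepancy at most $\lambda$, a coloring of discrepancy $O(\lambda\log n)$ can be found in expected polynomial time.*

### 1.4 Organization

Section 2 contains two elementary estimates. Section 3 explains the idea and its relation to earlier work. Theorem 1.1 is proved in Section 4, using only Section 2. Section 5 proves Theorems 1.2 and 1.3.

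## 2 Preliminaries

A *fractional coloring* is a vector $x\in[-1,1]^n$. Element $i$ is *alive* in $x$ if $|x_i|<1$. We write $\operatorname{clip}(s)=\max(-1,\min(1,s))$, and apply this function to vectors coordinatewise.

### 2.1 A Tail Bound

**Lemma 2.1.** *Given $a$ independent events, each of probability at most $1/2$, the probability that at least $3a/4$ of them occur is at most $e^{-a/8}$.*

*Proof.* If $X$ is the number that occur, then $\mathbb E[3^X]\le2^a$. Apply Markov's inequality, noting that $2\cdot3^{-3/4}<e^{-1/8}$. □

### 2.2 Counting Integer Vectors

**Lemma 2.2.** *For $w_1,\dots,w_m>0$ and $b\ge0$, the number of $y\in\mathbb Z^m$ with $\sum_jw_j|y_j|\le b$ is at most $\exp\big(b+\sum_j2/(e^{w_j}-1)\big)$.*

*Proof.* Each such $y$ contributes at least $1$ to
$$\sum_{y\in\mathbb Z^m}e^{\,b-\sum_jw_j|y_j|}=e^b\prod_j\Big(1+\frac2{e^{w_j}-1}\Big).$$
Now use $1+s\le e^s$. □

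## 3 Our Approach

As usual [3, 21, 1], it is enough to color a constant fraction of the alive elements and then iterate. For this overview, let $m=n$, start from the zero vector, and aim for discrepancy $\Delta=C\sqrt n$ with $C$ a large constant.

We keep a vector $z\in\mathbb R^n$, initially a vector of random signs, and regard $\operatorname{clip}(z)$ as the current fractional coloring. If some set $S$ has discrepancy above $\Delta$, we *repair* it by moving $z_i$ by $\Delta/|S|$, in the direction that reduces the imbalance, for each $i\in S$. We stop when no set needs repair. Two facts make this work.

1. *Few repairs:* A nonnegative potential starts at $n/2$ and falls by at least $C^2/2$ with each repair. So there are at most $k=\lfloor n/C^2\rfloor$ repairs.

2. *Few outcomes:* Since $z$ itself is never clipped, the repairs commute. Their total effect therefore has at most $\binom{2n+k}{k}$ possible values, which is below $e^{n/16}$ for large $C$.

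For any fixed total effect, each element ends up outside $(-1,1)$ for at least one of its two possible initial signs. So at least a quarter of the elements are colored, except with probability $e^{-n/8}$. This is small enough for a union bound over all possible effects.

**Earlier ideas.** Pulling a random point back into the feasible region is Rothvoss's idea [19], and our loop can be viewed as a crude substitute for his projection. The closest precedent for the counting is the work of Dadush, Jiang and Reis [5]. They observe that their mirror descent iterates depend only on the sum of the gradients used, and they count these sums, extending Maurey's empirical method. They convert the count into a covering bound and then a Gaussian measure bound, to which they apply a separate partial coloring algorithm. Hopkins, Raghavendra and Shetty [10] also derive partial colorings from the impossibility of compressing random signs.

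Our bound on the number of repairs is in the style of the perceptron convergence proof [16], and keeping an unclipped vector is the lazy projection used in dual averaging [15]. What appears to be new is to count the outcomes of the coloring algorithm itself, which removes the need for convex geometry and for a solver.

## 4 A Constructive Proof of Spencer's Bound

Let $x$ be a fractional coloring with alive set $A$, and let $a=|A|\ge1$. Put $T_j=S_j\cap A$. Empty sets $T_j$ are ignored throughout. We will design a subroutine with the following guarantee.

**Theorem 4.1.** *Let $\Delta$ be a positive integer such that the numbers $w_j=\Delta^2/(32|T_j|)$ satisfy*
$$\sum_j\frac1{e^{w_j}-1}\le\frac a{64}.\tag{1}$$
*In $O(ma(1+a^2/\Delta^2))$ arithmetic operations, one can compute a random fractional coloring $x'$ that agrees with $x$ outside $A$ and has $|x'(S_j)-x(S_j)|\le\Delta$ for all $j$. With probability at least $1/17$, fewer than $3a/4$ elements are alive in $x'$.*

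We first deduce the main result.

*Proof of Theorem 1.1.* Start from $x=0$ and work in phases. In a phase with $a$ alive elements, let $\Delta$ be an integer between $f(a)$ and $2f(a)$, where
$$f(a)=\sqrt{32\,a\ln(1+64m/a)}.$$
Since $|T_j|\le a$, each term in (1) is at most $a/(64m)$, so (1) holds. Run the subroutine on $x$ repeatedly until its output $x'$ has fewer than $3a/4$ alive elements, and then replace $x$ by $x'$. Stop when no element is alive.

Phase $r=0,1,\dots$ begins with at most $(3/4)^rn$ alive elements. Let $L=\ln(1+64m/n)$, so that $L\ge1$ and $\ln(1+64(4/3)^rm/n)\le(r+1)L$. As $f$ is increasing, the final discrepancy is at most
$$\sum_{r\ge0}2f\big((3/4)^rn\big)\le2\sqrt{32nL}\,\sum_{r\ge0}\sqrt{(r+1)(3/4)^r}=O\big(\sqrt{n\log(2m/n)}\big).$$

Each phase makes at most $17$ calls in expectation. Each call costs $O(ma^2)$, because $\Delta^2\ge a$. The expected total is therefore $O(mn^2)$. In the subroutine below, all coordinates are multiples of $1/n!$ of polynomially bounded magnitude, so they have polynomial length. □

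### 4.1 The Subroutine

Only the coordinates in $A$ are changed, so we regard all vectors as elements of $\mathbb R^A$.

1. Choose $g\in\{-1,+1\}^A$ uniformly at random, and set $z=x+g$.

2. While $D_j=\sum_{i\in T_j}(\operatorname{clip}(z_i)-x_i)$ has absolute value greater than $\Delta$ for some $j$, take the first such $j$ and *repair* $T_j$:
$$z_i\leftarrow z_i-\operatorname{sign}(D_j)\,\frac{\Delta}{|T_j|}\qquad\text{for all }i\in T_j.$$

3. Return $x'=\operatorname{clip}(z)$.

### 4.2 Analysis

If the loop stops, then $|x'(S_j)-x(S_j)|=|D_j|\le\Delta$ for all $j$. It remains to bound the number of repairs and the number of elements left alive. The first bound holds for any starting vector $g\in\mathbb R^A$.

**Lemma 4.2.** *If, at some point of the loop, each $T_j$ has been repaired $k_j$ times, then*
$$\sum_jk_j\frac{\Delta^2}{|T_j|}\le\|g\|_2^2.$$

*Proof.* Define
$$\phi_i(s)=\int_{x_i}^s(\operatorname{clip}(v)-x_i)\,dv,\qquad\Phi(z)=\sum_{i\in A}\phi_i(z_i).$$
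The integrand is nondecreasing and vanishes at $x_i$, so $\phi_i\ge0$. It is also $1$-Lipschitz, so
$$\phi_i(s+h)\le\phi_i(s)+h\,(\operatorname{clip}(s)-x_i)+h^2/2.\tag{2}$$
Taking $s=x_i$ and $h=g_i$ shows that initially $\Phi\le\|g\|_2^2/2$. Summing (2) over $i\in T_j$ shows that a repair of $T_j$ changes $\Phi$ by at most
$$-\frac{\Delta}{|T_j|}\,|D_j|+\frac{\Delta^2}{2|T_j|}\le-\frac{\Delta^2}{2|T_j|}.$$
The lemma follows because $\Phi$ is never negative. □

*Proof of Theorem 4.1.* Here $\|g\|_2^2=a$ and $|T_j|\le a$. By Lemma 4.2, the loop stops after at most $a^2/\Delta^2$ repairs. Computing all the $D_j$ takes $O(ma)$ operations, which gives the running time.

Let $y_j\in\mathbb Z$ be the sum of $\operatorname{sign}(D_j)$ over all repairs of $T_j$, so that $|y_j|\le k_j$. At the end of the loop,
$$z=x+g-u(y),\qquad\text{where }u(y)=\sum_jy_j\frac{\Delta}{|T_j|}\mathbf 1_{T_j}.\tag{3}$$
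By Lemma 4.2, $y$ belongs to the set $Y$ of integer vectors with $\sum_jw_j|y_j|\le a/32$. This set does not depend on $g$. By Lemma 2.2 and (1),
$$|Y|\le e^{a/32+a/32}=e^{a/16}.$$

Now fix any $y\in Y$, independently of $g$, and put $c=x-u(y)$. The open interval $(-1,1)$ cannot contain both $c_i-1$ and $c_i+1$. Hence the events $|c_i+g_i|<1$, for $i\in A$, are independent and each has probability at most $1/2$. Call $g$ *bad for $y$* if at least $3a/4$ of them occur. By Lemma 2.1, this has probability at most $e^{-a/8}$.

If $x'$ has at least $3a/4$ alive elements, then by (3), $g$ is bad for some $y\in Y$. The probability of this is at most
$$|Y|\,e^{-a/8}\le e^{-a/16}\le16/17.\qquad\square$$

This completes the proof of Theorem 1.1.

**Remark.** The same proof applies to any $m\times n$ matrix with entries in $[-1,1]$. Replace $\mathbf 1_{T_j}$ by the $j$th row restricted to $A$, and $|T_j|$ by the squared Euclidean norm of that vector.

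## 5 Bounded Degree and Hereditary Discrepancy

For the other two results we use the same phases, with a threshold $\Delta$ that is the same in every phase. There are $O(\log n)$ phases, so the final discrepancy is $O(\Delta\log n)$. We need only show that each call leaves fewer than $3a/4$ elements alive with probability at least $1/17$.

### 5.1 Srinivasan's Bound

*Proof of Theorem 1.2.* Take $\Delta=\lceil46\sqrt t\,\rceil$. Since $e^w-1\ge w$ and $\sum_j|T_j|\le at$, the left side of (1) is at most $32at/\Delta^2\le a/64$. So Theorem 4.1 applies. □

### 5.2 The Hereditary Bound

Here we replace Lemma 2.2 by the Sauer–Shelah lemma [20]. A family $\mathcal E\subseteq\{-1,+1\}^B$ *shatters* $W\subseteq B$ if its restrictions to $W$ include all of $\{-1,+1\}^W$. The lemma states that if $\mathcal E$ shatters no set of size greater than $d$, then $|\mathcal E|\le\sum_{k\le d}\binom{|B|}k$. Our use of it is similar to Elton's [8].

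*Proof of Theorem 1.3.* We may assume that $\lambda$ is an integer with $1\le\lambda\le n$. Take $\Delta=1000\lambda$, and in step 1 use $g=3\varepsilon$, with $\varepsilon$ uniform in $\{-1,+1\}^A$. By Lemma 4.2 there are at most $9a^2/\Delta^2$ repairs, and (3) holds with $\sum_j|y_j|\Delta^2/|T_j|\le9a$. Let $A'(\varepsilon)$ be the set of elements left alive. For $B\subseteq A$, define
$$\mathcal E_B=\{\varepsilon|_B:\ B\subseteq A'(\varepsilon)\}.$$

Suppose $\mathcal E_B$ shatters $W$, and let $\chi$ be a coloring of $W$ with discrepancy at most $\lambda$. Then some $\varepsilon$ has $\varepsilon|_W=\chi$ and $W\subseteq A'(\varepsilon)$. Let $u=u(y)$ come from the run on this $\varepsilon$. For $i\in W$ we have $|x_i+3\chi_i-u_i|<1$, and therefore $\chi_iu_i>1$. Summing over $W$,
$$|W|\le\sum_{i\in W}\chi_iu_i=\sum_jy_j\frac{\Delta}{|T_j|}\,\chi(S_j\cap W)\le\frac{9a\lambda}{\Delta}=0.009a.$$
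With $d=0.009a$, the Sauer–Shelah lemma now gives
$$|\mathcal E_B|\le\sum_{k\le d}\binom ak\le32^d\,(1+1/32)^a\le e^{a/16}.$$
Hence $\Pr[B\subseteq A'(\varepsilon)]\le e^{a/16}\,2^{-|B|}$ for every $B$, and
$$\mathbb E\big[3^{|A'(\varepsilon)|}\big]=\sum_{B\subseteq A}2^{|B|}\Pr[B\subseteq A'(\varepsilon)]\le2^ae^{a/16}.$$
Markov's inequality, as in Lemma 2.1, gives $\Pr[|A'(\varepsilon)|\ge3a/4]\le e^{-a/16}\le16/17$. □

## References

[1] N. Bansal. Constructive algorithms for discrepancy minimization. FOCS 2010. arXiv:1002.2259.

[2] N. Bansal, A. Laddha and S. Vempala. A unified approach to discrepancy minimization. APPROX/RANDOM 2022.

[3] J. Beck. Roth's estimate of the discrepancy of integer sequences is nearly sharp. *Combinatorica* 1 (1981).

[4] J. Beck and T. Fiala. "Integer-making" theorems. *Discrete Appl. Math.* 3 (1981).

[5] D. Dadush, H. Jiang and V. Reis. A new framework for matrix discrepancy: partial coloring bounds via mirror descent. STOC 2022. arXiv:2111.03171.

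[6] D. Dadush, A. Nikolov, K. Talwar and N. Tomczak-Jaegermann. Balancing vectors in any norm. FOCS 2018.

[7] R. Eldan and M. Singh. Efficient algorithms for discrepancy minimization in convex sets. *Random Structures Algorithms* 53 (2018). arXiv:1409.2913.

[8] J. Elton. Sign-embeddings of $\ell_1^n$. *Trans. Amer. Math. Soc.* 279 (1983).

[9] S. Guo, E. X. Fang and J. Lu. Vector balancing in polynomial time. arXiv:2609.23540.

[10] S. B. Hopkins, P. Raghavendra and A. Shetty. Matrix discrepancy from quantum communication. STOC 2022. arXiv:2110.10099.

[11] S. R. Karingula and S. Lovett. An elementary proof of the Komlós conjecture. arXiv:2609.20979.

[12] A. Levy, H. Ramadas and T. Rothvoss. Deterministic discrepancy minimization via the multiplicative weight update method. IPCO 2017. arXiv:1611.08752.

[13] X. Li. Fast spectral signing for vector balancing. arXiv:2609.30044.

[14] S. Lovett and R. Meka. Constructive discrepancy minimization by walking on the edges. *SIAM J. Comput.* 44 (2015). arXiv:1203.5747.

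[15] Yu. Nesterov. Primal-dual subgradient methods for convex problems. *Math. Program.* 120 (2009).

[16] A. B. J. Novikoff. On convergence proofs on perceptrons. Symposium on the Mathematical Theory of Automata, 1962.

[17] L. Pesenti and A. Vladu. Discrepancy minimization via regularization. SODA 2023. arXiv:2211.05509.

[18] V. Reis and Z. Song. Three standard deviations suffice while one does not. arXiv:2609.34471.

[19] T. Rothvoss. Constructive discrepancy minimization for convex sets. *SIAM J. Comput.* 46 (2017).

[20] N. Sauer. On the density of families of sets. *J. Combin. Theory Ser. A* 13 (1972). Independently, S. Shelah, *Pacific J. Math.* 41 (1972).

[21] J. Spencer. Six standard deviations suffice. *Trans. Amer. Math. Soc.* 289 (1985).

[22] A. Srinivasan. Improving the discrepancy bound for sparse matrices: better approximations for sparse lattice approximation problems. SODA 1997.
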